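# A SHORT PROOF OF THE MASSART–NÉDÉLEC RISK BOUND

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the general theorem of Massart and Nédélec on the risk of an empirical risk minimizer, with the same hypotheses and an explicit constant. The proofs known to us rest on Talagrand's inequality for empirical processes or on a concentration result of similar depth. Ours uses none as an input. We reveal the observations one at a time, counting twice those not yet revealed, and apply Jensen's inequality at each step. The risk bound then follows by summing a geometric series.

## 1. Introduction

One observes independent variables $\xi_1,\dots,\xi_n$ with values in a measurable space $\mathcal Z$ and common law $P$. We write $Pf=\int f\,dP$. A loss is a map $\gamma:\mathcal S\times\mathcal Z\to[0,1]$, measurable in its second argument, and the target $s$ is a minimizer of $P\gamma(t,\cdot)$ over $t\in\mathcal S$. In binary classification, for example, $\xi_i=(X_i,Y_i)$, the loss is $\mathbf 1_{y\ne t(x)}$ and $s$ is the Bayes classifier. The excess risk, the empirical risk and the centered empirical risk are

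$$\ell(s,t)=P[\gamma(t,\cdot)-\gamma(s,\cdot)],\qquad \gamma_n(t)=\frac1n\sum_{i=1}^n\gamma(t,\xi_i),\qquad \overline\gamma_n(t)=\gamma_n(t)-P\gamma(t,\cdot).$$

### 1.1. Empirical risk minimization

Fix a nonempty model $S\subset\mathcal S$ and a number $\rho\ge0$. A *$\rho$-empirical risk minimizer* is an $S$-valued estimator $\hat s$ with $\gamma_n(\hat s)\le\rho+\inf_{t\in S}\gamma_n(t)$. Theorem 2 of Massart and Nédélec [12] bounds $\ell(s,\hat s)$ in terms of $\rho$, the bias $\ell(s,S)=\inf_{t\in S}\ell(s,t)$ and the solution of a fixed point equation. All the upper bounds of that paper derive from it, including the rates of Tsybakov [17] and the bounds for VC-classes under margin conditions. This note is about its proof.

### 1.2. Known proofs

The hypotheses of the theorem control the *expectations* of local suprema of $\overline\gamma_n$, while its conclusion is an exponential tail bound. Existing arguments therefore have two parts, localization and concentration.

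*1.2.1. Localization.* Following [11], the proof in [12] divides the increments of $\overline\gamma_n$ by a weight depending on the excess risk. A peeling lemma bounds the expected supremum of this ratio, and Bousquet's version [3] of Talagrand's inequality [16] bounds its deviations. Bartlett, Bousquet and Mendelson [1] also rescale the class. Koltchinskii [6] instead applies Talagrand's inequality on level sets of the excess risk and takes a union bound. The recent exposition [18] still quotes Bousquet's inequality as its basic tool. Kanade, Rebeschini and Vaškevičius [4] prove related bounds through the Laplace transform of an offset process in the sense of [8], which they control by an exponential Efron–Stein inequality.

*1.2.2. Concentration.* Most of the difficulty lies in the inequality being quoted. After Talagrand's original proof, it was obtained by the entropy method [7, 10, 15, 3, 5], which combines tensorization of entropy, a modified logarithmic Sobolev inequality and the integration of a differential inequality. Panchenko [13] deduced it by symmetrization from Talagrand's concentration theorem on the discrete cube. Martingale arguments go back to Yurinskii [20]; see [9] for later developments. The classical one is elementary, but it gives the variance term $P(\sup_f f^2)$, whereas localization needs $\sup_f Pf^2$.

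### 1.3. Presentation of the proof

We shorten both parts.

- For concentration, a small change in the martingale argument produces the right variance term: observations not yet revealed are counted twice. This gives $\mathbb E e^Z\le e^{2\mathbb EZ+nv}$ for a supremum $Z$ in a few lines (Lemma 3).
- For localization, we apply this bound, with one and the same normalization, to slices of constant width and add up the results. There is no weighted process, no peeling lemma and no parameter to tune according to the confidence level.

Beyond Fubini's theorem and the usual convergence theorems, the proof uses only the inequalities of Jensen and Markov and elementary bounds on the exponential function.

Several ingredients are borrowed. The statement of Lemma 3 follows from [3]. Its comparison with a leave-one-out maximizer, and the resulting second moment bound, are those of Rio and Bousquet [15, 3]; see also [2], Chapters 11 and 12. Slicing is classical [19, 6], the offset supremum is in the spirit of [8, 4], and the comparison point $u$ is chosen as in [12]. Potentials made of an observed past and a doubled random future occur, for another purpose, in online learning [14]. The step we have not found in the literature is the use of such a potential in place of the entropy method.

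Section 2 contains the statements and Section 3 the proofs. The Appendix, which is not needed for the risk bound, shows that the same argument gives Bousquet's inequality with its exact constants.

## 2. The risk bound and an exponential inequality

### 2.1. The main theorem

We keep the assumptions of [12] unchanged.

**Definition 1.** A function $\psi:\mathbb R_+\to\mathbb R_+$ belongs to $\mathcal C_1$ if it is continuous and nondecreasing, $\psi(1)\ge1$, and $\psi(x)/x$ is nonincreasing for $x>0$.

Such a function satisfies

$$\psi(cx)\le c\,\psi(x)\quad\text{and}\quad \psi(x)\ge x\wedge1\qquad\text{for all }x\ge0,\ c\ge1.\tag{1}$$

The model is assumed separable in the following sense.

**(M)** $S$ has a countable subset $S'$ such that each $\gamma(t,\cdot)$, $t\in S$, is the pointwise limit of a sequence $\gamma(t_k,\cdot)$ with $t_k\in S'$.

**Theorem 2** (Massart and Nédélec). *Suppose that $S$ satisfies* (M). *Let $\phi,w\in\mathcal C_1$, and let $d$ be a pseudo-distance on $\mathcal S$ such that*

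$$\operatorname{Var}_P[\gamma(t,\cdot)-\gamma(s,\cdot)]\le d^2(s,t)\quad\text{and}\quad d(s,t)\le w\big(\sqrt{\ell(s,t)}\big)\qquad\text{for all }t\in\mathcal S.\tag{2}$$

*Suppose also that*

$$\sqrt n\,\mathbb E\Big[\sup_{t\in S',\,d(u,t)\le\sigma}\big(\overline\gamma_n(u)-\overline\gamma_n(t)\big)\Big]\le\phi(\sigma)\tag{3}$$

*whenever $u\in S'$, $\sigma>0$ and $\phi(\sigma)\le\sqrt n\,\sigma^2$. Define $\varepsilon_*>0$ by $\sqrt n\,\varepsilon_*^2=\phi(w(\varepsilon_*))$. Then, with $\kappa=650$, every $\rho$-empirical risk minimizer $\hat s$ satisfies*

$$\mathbb P\big[\ell(s,\hat s)>2\rho+2\ell(s,S)+\kappa y\varepsilon_*^2\big]\le e^{-y}\qquad\text{for all }y\ge1,\tag{4}$$

*and*

$$\mathbb E[\ell(s,\hat s)]\le2\big(\rho+\ell(s,S)+\kappa\varepsilon_*^2\big).\tag{5}$$

**Remarks.**

- We have not tried to optimize $\kappa$.
- It is noted in [12] that the factor $2$ in (4) can be lowered to any $C>1$, and that (4) also holds for $\gamma_n(s)-\gamma_n(\hat s)$ when $s\in S$. Both variants are proved in Section 3.3.

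### 2.2. An exponential inequality

The only auxiliary result is the following.

**Lemma 3.** *Let $\mathcal F$ be a nonempty countable family of measurable functions on $\mathcal Z$, each satisfying $Pf=0$, $|f|\le1/2$ and $Pf^2\le v$. Then $Z=\sup_{f\in\mathcal F}\sum_{i=1}^nf(\xi_i)$ satisfies*

$$\mathbb E\,e^{Z}\le\exp\big(2\,\mathbb EZ+nv\big).$$

The idea is as follows. The contribution $U$ of one observation to the supremum has second moment at most $v+PU$. The Doob martingale of $Z$ centers this contribution by subtracting $PU$, which leaves the extra variance $PU$ to be controlled. If the unrevealed observations are doubled, at least $2PU$ is subtracted instead, and the second $PU$ pays for the extra variance. The cost is that the process starts from $2\,\mathbb EZ$.

## 3. Proofs

### 3.1. Proof of Lemma 3

By monotone convergence we may take $\mathcal F$ finite. Write $\mathbb E_k$ for the conditional expectation given $\xi_1,\dots,\xi_k$, and for $0\le k\le n$ set

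$$Z_k=\max_{f\in\mathcal F}\Big[\sum_{i\le k}f(\xi_i)+2\sum_{i>k}f(\xi_i)\Big],\qquad M_k=\mathbb E_kZ_k .$$

Since $M_0=2\,\mathbb EZ$ and $M_n=Z$, it suffices to show that $\mathbb Ee^{M_k}\le e^v\,\mathbb Ee^{M_{k-1}}$ for $1\le k\le n$.

Fix $k$ and put

$$A(f)=\sum_{i<k}f(\xi_i)+2\sum_{i>k}f(\xi_i),\qquad m=\max_{f\in\mathcal F}A(f),\qquad U(x)=\max_{f\in\mathcal F}\big[A(f)-m+f(x)\big].$$

Let $g\in\mathcal F$ attain the maximum $m$. None of $A,m,g,U$ involves $\xi_k$. Below, $P$ integrates only the variable $x$. Because $A(f)-m\le0$, with equality at $f=g$, we have

$$g\le U\le\tfrac12,\qquad Z_k=m+U(\xi_k),\qquad Z_{k-1}\ge m+2U(\xi_k).\tag{6}$$

The first relation gives $U^2-g^2=(U-g)(U+g)\le U-g$, hence $PU^2\le v+PU$. Since $e^z\le1+z+z^2$ for $|z|\le1$,

$$Pe^U\le1+2PU+v\le e^{2PU+v}.\tag{7}$$

As $\xi_k$ is independent of the other observations, the third relation in (6) gives

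$$M_{k-1}\ge\mathbb E_{k-1}[m+2PU]=\mathbb E_k[m+2PU].$$

By the second relation, therefore, $M_k\le M_{k-1}+\mathbb E_k[U(\xi_k)-2PU]$. Apply Jensen's inequality to $\mathbb E_k$, then integrate out $\xi_k$ and use (7):

$$\mathbb Ee^{M_k}\le\mathbb E\big[e^{M_{k-1}}e^{U(\xi_k)-2PU}\big]=\mathbb E\big[e^{M_{k-1}}e^{-2PU}Pe^U\big]\le e^v\,\mathbb Ee^{M_{k-1}}.\qquad\square$$

### 3.2. Proof of Theorem 2

Write $\ell(t)=\ell(s,t)$ and $\varepsilon=\varepsilon_*$. Since $\ell\le1$, we may assume that $\varepsilon\le1$. Then (1) gives $w(\varepsilon)\ge\varepsilon$ and $\sqrt n\,\varepsilon^2=\phi(w(\varepsilon))\ge\varepsilon$, so that $n\varepsilon^2\ge1$.

By (M) and dominated convergence, each pair $(\ell(t),\overline\gamma_n(t))$ with $t\in S$ is a limit of such pairs with $t\in S'$. We can thus choose $u\in S'$ with $\ell(u)\le\ell(s,S)+\varepsilon^2$, and the supremum

$$T=\sup_{t\in S}\big[\overline\gamma_n(u)-\overline\gamma_n(t)-\tfrac12\ell(t)\big]$$

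is unchanged if restricted to $S'$. From $\gamma_n(\hat s)\le\rho+\gamma_n(u)$ we get

$$\ell(\hat s)\le\rho+\ell(u)+\overline\gamma_n(u)-\overline\gamma_n(\hat s)\le\rho+\ell(u)+T+\tfrac12\ell(\hat s),$$

and so

$$\ell(\hat s)\le2\rho+2\ell(s,S)+2\varepsilon^2+2T.\tag{8}$$

We claim that

$$\mathbb E\exp\Big(\frac{T}{36\,\varepsilon^2}\Big)\le e^8.\tag{9}$$

The theorem follows from this. By Markov's inequality, $T\le36(8+y)\varepsilon^2$ with probability at least $1-e^{-y}$. Together with (8) this gives (4), because $578+72y\le650y$ for $y\ge1$. By Jensen's inequality, $\mathbb ET\le288\,\varepsilon^2$, which gives (5).

To prove (9), define for each integer $j\ge1$

$$S_j=\{t\in S':(j-1)\varepsilon^2\le\ell(t)<j\varepsilon^2\},\qquad\sigma_j=3\sqrt j\,w(\varepsilon).$$

Empty slices are ignored. By (1), the definition of $\varepsilon$ and the inequality $w(\varepsilon)\ge\varepsilon$,

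$$\sigma_j\wedge1\le\phi(\sigma_j)\le3\sqrt{jn}\,\varepsilon^2\le\sqrt n\,\sigma_j^2.\tag{10}$$

In particular, (3) is available at $\sigma_j$. For $t\in S_j$ we have $\ell(u)\le\ell(t)+\varepsilon^2\le4j\varepsilon^2$, so (2) and (1) give

$$d(s,t)+d(s,u)\le w(\sqrt j\,\varepsilon)+w(2\sqrt j\,\varepsilon)\le\sigma_j.$$

Hence $d(u,t)\le\sigma_j$. Moreover, $h_t=\gamma(u,\cdot)-\gamma(t,\cdot)$ has standard deviation at most $\sigma_j\wedge1$, by (2) and because $|h_t|\le1$. Now set

$$f_t=\frac{h_t-Ph_t}{36\,n\varepsilon^2},\qquad Y_j=\sup_{t\in S_j}\sum_{i=1}^nf_t(\xi_i)=\sup_{t\in S_j}\frac{\overline\gamma_n(u)-\overline\gamma_n(t)}{36\,\varepsilon^2}.$$

We have $|f_t|\le1/2$ since $n\varepsilon^2\ge1$. By (3) and (10),

$$\mathbb EY_j\le\frac{\sqrt j}{12},\qquad nPf_t^2\le\frac j{144}\quad\text{for }t\in S_j.$$

Finally, $T/(36\varepsilon^2)\le\sup_j[Y_j-(j-1)/72]$. Bound the supremum of the exponentials by their sum, apply Lemma 3 to each $Y_j$, and use $\sqrt j/6\le2+j/288$:

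$$\mathbb E\exp\Big(\frac{T}{36\,\varepsilon^2}\Big)\le\sum_{j\ge1}\exp\Big(\frac{\sqrt j}6+\frac j{144}-\frac{j-1}{72}\Big)\le e^{2+1/72}\sum_{j\ge1}e^{-j/288}\le288\,e^{2+1/72}<e^8.\qquad\square$$

### 3.3. The two variants

Both are trivial if $\varepsilon>1$, so we keep the setting of Section 3.2.

*3.3.1. Any factor $C>1$.* Put $\delta=1-1/C$, and define $T_\delta$ as $T$ with $\delta\ell(t)$ in place of $\frac12\ell(t)$. Then (8) becomes $\ell(\hat s)\le C(\rho+\ell(s,S)+\varepsilon^2+T_\delta)$. Take $f_t=\delta(h_t-Ph_t)/(18n\varepsilon^2)$, which is still bounded by $1/2$ in absolute value. The same computation, with $\delta\sqrt j/3\le2+\delta^2j/72$, gives

$$\mathbb E\exp\Big(\frac{\delta T_\delta}{18\,\varepsilon^2}\Big)\le\sum_{j\ge1}\exp\Big(\frac{\delta\sqrt j}3+\frac{\delta^2j}{36}-\frac{\delta^2(j-1)}{18}\Big)\le\frac{72\,e^{2+1/18}}{\delta^2}<\frac{e^7}{\delta^2}.$$

Markov's inequality then yields (4) with $C$ in place of $2$ and with $\kappa$ depending only on $C$.

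*3.3.2. The empirical loss.* Let $s\in S$, and take $u_k\in S'$ with $\gamma(u_k,\cdot)\to\gamma(s,\cdot)$ pointwise. Then $\ell(u_k)\to0$, so for large $k$ the point $u_k$ is an admissible choice of $u$. The corresponding supremum $T^{(k)}$ satisfies (9), and

$$\gamma_n(u_k)-\gamma_n(\hat s)=\overline\gamma_n(u_k)-\overline\gamma_n(\hat s)-\ell(\hat s)+\ell(u_k)\le T^{(k)}+\ell(u_k).$$

By Fatou's lemma, (9) holds with $\gamma_n(s)-\gamma_n(\hat s)$ in place of $T$. Hence $\mathbb P[\gamma_n(s)-\gamma_n(\hat s)>\kappa y\varepsilon^2]\le e^{-y}$ for all $y\ge1$.

## APPENDIX: BOUSQUET'S CONSTANTS

Replacing the weight $2$ in Section 3.1 by a suitable number gives the sharp inequality of [3].

**Proposition A.1** (Bousquet). *Let $\mathcal F$ be a nonempty countable family of measurable functions satisfying $Pf=0$, $f\le1$ and $Pf^2\le v$, and let $Z=\sup_{f\in\mathcal F}\sum_{i=1}^nf(\xi_i)$. Then, for all $\lambda>0$,*

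$$\log\mathbb Ee^{\lambda(Z-\mathbb EZ)}\le(e^\lambda-1-\lambda)(2\,\mathbb EZ+nv).$$

*Proof.* Put $a=e^\lambda-1-\lambda$ and $K=1+2a/\lambda$. Reduce to finite $\mathcal F$ as before, and define $Z_k,M_k,A,m,g,U$ as in Section 3.1, with weight $K$ instead of $2$. All the variables involved are integrable and bounded above. Since $K\ge1$, (6) becomes

$$g\le U\le1,\qquad Z_k=m+U(\xi_k),\qquad Z_{k-1}\ge m+KU(\xi_k).$$

Thus $U^2-g^2\le2(U-g)$, and $PU^2\le v+2PU$. The function $(e^z-1-z)/z^2$ is nondecreasing on $\mathbb R$, so $e^{\lambda z}\le1+\lambda z+az^2$ for $z\le1$. Therefore

$$Pe^{\lambda U}\le1+(\lambda+2a)PU+av\le e^{\lambda K\,PU+av}.$$

As in Section 3.1, $M_k\le M_{k-1}+\mathbb E_k[U(\xi_k)-K\,PU]$, and Jensen's inequality gives $\mathbb Ee^{\lambda M_k}\le e^{av}\,\mathbb Ee^{\lambda M_{k-1}}$. Since $M_0=K\,\mathbb EZ$ and $M_n=Z$,

$$\log\mathbb Ee^{\lambda Z}\le\lambda K\,\mathbb EZ+nav=\lambda\,\mathbb EZ+a(2\,\mathbb EZ+nv).\qquad\square$$
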